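\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Almost periodic solutions for Nicholson systems:\\ sharp criteria for existence and robust non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For periodic Nicholson systems with patch structure, the standard conditions for permanence also yield a positive periodic solution. We show that the almost periodic analogue fails on open sets of systems, and we determine when this happens. Let the ratios of birth rate to net mortality stay above a constant larger than $1$ and not exceed $\gamma$. If $\gamma\le e^2$, there is always a globally attractive positive almost periodic solution. If all frequencies are commensurable, a positive almost periodic solution exists for an open and dense set of systems. If $\gamma>e^2$ and two independent frequencies are allowed, there is an open set of permanent systems in which no positive solution is even asymptotically almost periodic. Such examples occur for the classical blowflies equation with constant mortality and any constant delay, the birth rate being a trigonometric polynomial. With a large enough delay, the oscillation of the birth rate can be made arbitrarily small.
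\end{abstract}

\section{Introduction}

Delay differential equations (DDEs) with patch structure describe populations that occupy several habitats, move between them and reproduce after a maturation period. The environment of such a population follows several cycles at once, and these need not have a common period. Models with almost periodic coefficients are therefore widely used, and in them a positive almost periodic solution takes the place of the positive equilibrium.

This paper deals with the Nicholson systems
\begin{equation}\label{N}
x_i'(t)=-d_i(t)x_i(t)+\sum_{j\ne i}a_{ij}(t)x_j(t)+\sum_{k=1}^m\beta_{ik}(t)\,h\big(x_i(t-\tau_{ik}(t))\big),\quad i=1,\dots,n,
\end{equation}
where $h(x)=xe^{-x}$ and the coefficients and delays are nonnegative and almost periodic. They extend the blowflies equation of Gurney, Blythe and Nisbet \cite{GBN}. The net mortality and the reproduction ratio of patch $i$ are
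\[
\delta_i(t)=d_i(t)-\sum_{j\ne i}a_{ij}(t),\qquad \gamma_i(t)=\frac1{\delta_i(t)}\sum_{k=1}^m\beta_{ik}(t).
\]

Faria, Obaya and Sanz \cite{FOS} proved that \eqref{N} is permanent if $\inf\delta_i>0$ and $\inf\gamma_i>1$ for all $i$, and Obaya and Sanz \cite{OS} characterised persistence by Lyapunov exponents. For periodic systems, Faria \cite{F17} showed that the conditions of \cite{FOS} already give a positive periodic solution, in the spirit of Massera's theorem \cite{Massera}. For almost periodic systems there are many existence theorems, see \cite{ChenLiu,NOSV,SV,WWC} and their references. They need further hypotheses, such as upper bounds on the birth rates or on the delays, which force all positive solutions together. This leaves a basic question: does a permanent almost periodic Nicholson system always have a positive almost periodic solution, and if not, does it at least typically have one?

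The general theory does not decide this. Massera's theorem is false for almost periodic equations \cite{FF,Opial,OT,ZL}, but the counterexamples are specially constructed. In fact, Alonso, Obaya and Ortega \cite{AOO} proved that it holds generically for scalar ordinary differential equations with limit periodic forcing.

We answer the question in terms of an upper bound $\gamma$ for the ratios $\gamma_i(t)$ and of the group $\Lambda$ of admissible frequencies. If $\gamma\le e^2$, the solution always exists. If $\Lambda$ has rank one, it exists for an open and dense set of systems. Our main result is that in every remaining case there is a nonempty \emph{open} set of permanent systems without positive almost periodic solutions. In these systems every positive solution stays, asymptotically, at a fixed positive distance from the whole space of almost periodic functions. Thus $e^2$, familiar as the threshold for delay-independent stability, is also the threshold for the mere existence of almost periodic solutions. We know of no earlier dissipative almost periodic equation for which the absence of almost periodic solutions is shown to survive all small perturbations.

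The phenomenon already occurs for the classical equation
\begin{equation}\label{E}
x'(t)=-x(t)+p(t)\,x(t-\tau)e^{-x(t-\tau)},
\end{equation}
where only the birth rate varies. It occurs for every $\tau>0$, with $p$ a trigonometric polynomial with two basic frequencies. Given $\eps>0$, one can have $|p(t)-e^2|<\eps$ for all $t$ once $\tau$ is large.

The proof treats $p$ as a control. We first exhibit a forced interval map that multiplies the number of oscillations of every curve, which is incompatible with almost periodicity. We then show that \eqref{E} can imitate this map. A long stay at a stable value of $p$ compresses the whole phase space onto the leading eigenspace, and a long stay at an unstable value magnifies the result. By alternating the two, one can carry out affine operations and squaring on a real observable, and hence compute its cosine.

The paper is organised as follows. Section 2 contains the hypotheses, a priori bounds, a linearisation lemma and the obstruction to almost periodicity. Section 3 gives the two existence theorems. Section 4 proves non-existence for \eqref{E}, in a form that allows for errors. Section 5 combines these results into sharp criteria and mentions some open problems.

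\section{Preliminaries}

Almost periodicity is understood in the sense of Bohr \cite{Fink}. For an additive subgroup $\Lambda\ne\{0\}$ of $\R$, let $AP(\Lambda)$ be the uniform closure of the real trigonometric polynomials with frequencies in $\Lambda$. The \emph{rank} of $\Lambda$ is the dimension of its span over $\mathbb Q$. If the rank is one, each finite subset of $\Lambda$ generates a cyclic group, so the periodic functions are dense in $AP(\Lambda)$. If the rank is at least two, $\Lambda$ is dense in $\R$. We write $\T=\R/\Z$, and $x_t(s)=x(t+s)$ for the segments of a function $x$.

For \eqref{N} we assume:
\begin{itemize}
\item[(h1)] $d_i,a_{ij},\beta_{ik},\tau_{ik}\in AP(\Lambda)$ are nonnegative and $\inf_t\delta_i(t)>0$, for all $i,j,k$;
\item[(h2)] $\inf_t\gamma_i(t)>1$ for all $i$.
\end{itemize}
A \emph{positive solution} is one whose initial datum is nonnegative, with all components positive at the initial time.

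\begin{defn}
Fix $n,m\ge1$. For $\gamma>1$, $\cN(\Lambda,\gamma)$ is the set of systems \eqref{N} that satisfy (h1), (h2) and $\gamma_i(t)\le\gamma$ for all $i,t$. It carries the topology of uniform convergence of the coefficients and delays.
\end{defn}

With $\pi_{ik}=\beta_{ik}/\sum_l\beta_{il}$, system \eqref{N} can be written as
\begin{equation}\label{N2}
x_i'=\sum_{j\ne i}a_{ij}(x_j-x_i)+\delta_i\sum_k\pi_{ik}\big[\gamma_i\,h(x_i(t-\tau_{ik}))-x_i\big].
\end{equation}

\begin{lem}\label{bounds}
Assume (h1) and $1<\alpha\le\gamma_i(t)\le\gamma$ for all $i,t$. Then every positive solution satisfies
\[
\min\{\ln\alpha,\ \alpha h(\gamma/e)\}\le\liminf_{t\to\infty}x_i(t)\le\limsup_{t\to\infty}x_i(t)\le\gamma/e,\quad i=1,\dots,n.
\]
\end{lem}

\begin{proof}
By \cite[Theorem 3.3]{FOS}, applied with $v=(1,\dots,1)$, the numbers $\ell=\min_i\liminf x_i$ and $L=\max_i\limsup x_i$ satisfy $0<\ell\le L<\infty$. The fluctuation lemma gives an index $i$ and times $t_l\to\infty$ with $x_i(t_l)\to L$ and $x_i'(t_l)\to0$. Along these times the first sum in \eqref{N2} has nonpositive upper limit. Since $h\le1/e$ and $\inf\delta_i>0$, we get $L\le\gamma/e$. The same argument for $\ell$ gives
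$\ell\ge\alpha\min_{[\ell,\gamma/e]}h=\alpha\min\{h(\ell),h(\gamma/e)\}$.
Finally, $\ell\ge\alpha h(\ell)$ means $\ell\ge\ln\alpha$.
\end{proof}

The next lemma is a form of the classical linearisations of Koenigs and Poincar\'e.

\begin{lem}\label{KP}
Let $F$ be a holomorphic map defined near the fixed point $0$ of a complex Banach space, and let $U=DF(0)$. Suppose that $\varrho^{-j}U^j$ converges in norm to a projection $\Pi$, for some $\varrho>0$.

(i) If $\varrho<1$, then $\varrho^{-j}F^j$ converges uniformly near $0$ to a holomorphic map $\psi$ with $\psi=\Pi\psi$ and $D\psi(0)=\Pi$.

(ii) If $\varrho>1$, then $P_j(w)=F^j(\varrho^{-j}w)$ converges uniformly near $0$ to a holomorphic map $P$ with $P=P\circ\Pi$ and $DP(0)=\Pi$.
\end{lem}

\begin{proof}
In the equivalent norm $\sup_j\varrho^{-j}|U^jw|$ we have $\|U\|\le\varrho$. Write $F=U+R$ with $|R(w)|\le c|w|^2$ near $0$, and put $w_j=F^j(w_0)$. From $|w_{j+1}|\le\varrho|w_j|(1+c|w_j|/\varrho)$ and induction, there is $\eps_0>0$ such that $|w_j|\le2\varrho^j|w_0|$ whenever $\sum_{i<j}\varrho^i|w_0|\le\eps_0$. Moreover,
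\begin{equation}\label{voc}
w_j=U^jw_0+\sum_{i<j}U^{j-1-i}R(w_i).
\end{equation}

(i) After division by $\varrho^j$, the $i$th term of the sum is $O(\varrho^i|w_0|^2)$ uniformly in $j$. Hence $\varrho^{-j}w_j\to\Pi w_0+\sum_{i\ge0}\varrho^{-1-i}\Pi R(w_i)$, uniformly for small $w_0$.

(ii) Taking $w_0=\varrho^{-j}w$ in \eqref{voc} gives $P_j(w)=\varrho^{-j}U^jw+O(|w|^2)$ uniformly in $j$. By Cauchy's estimates the maps $P_j$ have a common Lipschitz constant near $0$. Since $P_{j+k}(w)=P_j\big(\varrho^jP_k(\varrho^{-j}w)\big)$, for small $w$ we obtain
\[
|P_{j+k}(w)-P_j(\Pi w)|\le c'\big(\|\varrho^{-k}U^k-\Pi\|+\varrho^{-j}\big).
\]
So $(P_j)$ is uniformly Cauchy near $0$, and its limit has the stated properties.
\end{proof}

We now describe the obstruction to almost periodicity. Define
\begin{equation}\label{Phi}
\Phi(\theta,y)=\cos\big(\pi(6y+30\cos2\pi\theta)\big),\qquad\theta\in\T,\ y\in\R.
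\end{equation}

\begin{lem}\label{osc}
Let $\vartheta$ be irrational, and let $(y_l)$ be a real sequence with
$|y_{l+1}-\Phi(l\vartheta,y_l)|\le1/4$ for all large $l$.
Then $\limsup_{l\to\infty}|y_{l+q}-y_l|\ge10^{-4}$ for every integer $q\ge1$ with $\operatorname{dist}(q\vartheta,\Z)\le10^{-4}$.
\end{lem}

\begin{proof}
Suppose this fails for some $q$. We consider only indices $l$ beyond which the assumed inequality holds, $|y_l|\le5/4$ and $|y_{l+q}-y_l|\le10^{-4}$. Write $q\vartheta\equiv\sigma\pmod1$ with $0<|\sigma|\le10^{-4}$. Let $Y_l$ be the piecewise linear function with nodes $Y_l(j|\sigma|)=y_{l+jq}$, $j\ge0$, and put
\[
\varphi_l(s)=6Y_l(s)+30\cos2\pi(l\vartheta+s\operatorname{sgn}\sigma).
\]
At the nodes, $|Y_{l+1}-\cos\pi\varphi_l|\le1/4$. Between consecutive nodes this difference changes by at most $(1+6\pi+60\pi^2)10^{-4}<1/4$. Therefore
\begin{equation}\label{half}
|Y_{l+1}(s)-\cos\pi\varphi_l(s)|\le1/2,\qquad 0\le s\le1.
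\end{equation}

Call a subinterval of $[0,1]$ a \emph{lap} of $Y_l$ if the values of $Y_l$ at its endpoints differ by at least $1$. Let $N_l$ be the largest number of laps with disjoint interiors. Since $Y_l$ has Lipschitz constant at most $10^{-4}/|\sigma|$, the sequence $(N_l)$ is bounded.

If the values of $\varphi_l$ at the endpoints of an interval $I\subset[0,1]$ differ by $D$, then $I$ contains at least $D-2$ intervals with disjoint interiors at whose endpoints $\varphi_l$ takes consecutive integer values. By \eqref{half}, these are laps of $Y_{l+1}$.

We use this twice. First, the oscillation of $\varphi_l$ on $[0,1]$ is at least $60-6\cdot\frac52=45$, so $N_{l+1}\ge43$. Second, apply it to each of $N_l$ laps of $Y_l$ with disjoint interiors. The cosine has total variation $4$ over a period, so
\[
N_{l+1}\ge(6-2)N_l-30\cdot4,\qquad\text{that is,}\qquad N_{l+1}-40\ge4(N_l-40).
\]
Hence $N_l\to\infty$, a contradiction.
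\end{proof}

\begin{rmk}{\rm
Quasi-periodically forced interval maps without continuous invariant curves have been constructed by Hric and J\"ager \cite{HJ} and by Alsed\`a, Ma\~nosas and Morales \cite{AMM}. By Lemma \ref{osc}, every skew product over an irrational rotation whose fibre map is uniformly within $1/4$ of $\Phi$ has this property. Counting laps is a standard device in one-dimensional dynamics. Here the large dependence on $\theta$ forces every curve to have enough laps to start the growth.}
\end{rmk}

\section{Existence of positive almost periodic solutions}

We begin with the range in which existence is unconditional.

\begin{thm}\label{e2}
If $\gamma\le e^2$, every system in $\cN(\Lambda,\gamma)$ has a unique positive almost periodic solution $x^*$, and $x(t)-x^*(t)\to0$ as $t\to\infty$ for every positive solution $x$.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $w(y)=\min\{y,3/2\}$ and $G(y)=\int_1^y ds/w(s)$, an increasing bijection of $(0,\infty)$ onto $\R$. We claim that
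\begin{equation}\label{contr}
|G(ch(y))-G(ch(\tilde y))|<|G(y)-G(\tilde y)|\qquad\text{for }0<c\le e^2,\ y\ne\tilde y\text{ in }(0,e].
\end{equation}
It suffices to show that $ce^{-y}|1-y|w(y)<\min\{ch(y),3/2\}$ for $y\in(0,e]$, $y\ne2$. The first bound holds because $|1-y|w(y)<y$ on $(0,3)$. For $y\ge1$, the second follows from $(y-1)e^{2-y}<1$, $y\ne2$. For $y<1$, it follows from $e^{2-y}y(1-y)\le e^2ye^{-2y}\le e/2<3/2$.

\medskip
\emph{Step 2.} Let $\Omega$ be the hull of the coefficients and delays, and let $I\subset(0,e]$ be the compact interval given by Lemma \ref{bounds}. Let $\mathcal E$ be the set of pairs $(\sigma,x)$, where $\sigma\in\Omega$ and $x:\R\to I^n$ solves the system $\sigma$. With locally uniform convergence in $x$, this set is compact and invariant under translations. It is nonempty by Lemma \ref{bounds}, so it projects onto the minimal set $\Omega$. We show that the projection is injective.

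Let $R$ be the maximum of $G(\tilde x_i(0))-G(x_i(0))$ over all $i$ and all $(\sigma,x),(\sigma,\tilde x)\in\mathcal E$. Suppose that $R>0$, and fix $i,\sigma,x,\tilde x$ attaining it. Then $|G(\tilde x_j(t))-G(x_j(t))|\le R$ for all $j,t$. The function $g=G^{-1}(G+R)$ is concave, since $g'=w(g)/w$ is nonincreasing. At $t=0$ we have
\[
\tilde x_i=g(x_i),\qquad\tilde x_i'=g'(x_i)x_i',\qquad\tilde x_j\le g(x_j).
\]
Put $y_k=x_i(-\tau_{ik}(0))$ and $\tilde y_k=\tilde x_i(-\tau_{ik}(0))$. By \eqref{contr}, $\gamma_ih(\tilde y_k)<g(\gamma_ih(y_k))$. Now \eqref{N2} and the inequality $g'(x_i)(z-x_i)\ge g(z)-g(x_i)$ give
\[
g'(x_i)x_i'\ge\sum_{j\ne i}a_{ij}\big(g(x_j)-\tilde x_i\big)+\delta_i\sum_k\pi_{ik}\big[g(\gamma_ih(y_k))-\tilde x_i\big]>\tilde x_i'
\]
at $t=0$. This is a contradiction, so $R=0$.

\medskip
\emph{Step 3.} It follows that $\mathcal E$ is the graph of a continuous map on $\Omega$. Its element $x^*$ over the original system is therefore almost periodic. If $x$ is a positive solution and $x-x^*$ does not tend to $0$, a limit of translates gives two elements of $\mathcal E$ over one point of $\Omega$, which is impossible. Uniqueness follows because an almost periodic function that tends to $0$ is null.
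\end{proof}

\begin{rmk}{\rm
Criteria of this type are known. See \cite{FR} for autonomous systems, \cite{F21} for exponential stability of non-autonomous ones, \cite{SV} for almost periodic systems with ratios up to $e$, and \cite{Sacker} for the periodic Ricker map. We have included a proof because we need the whole range $\gamma\le e^2$ with arbitrary time-varying delays.}
\end{rmk}

For commensurable frequencies, existence is typical whatever the size of $\gamma$. The plan of the proof, periodic approximation followed by an exponential dichotomy, is that of \cite{AOO}. The new point is how hyperbolicity is obtained for delay systems.

\begin{thm}\label{rank1}
If $\Lambda$ has rank one and $\gamma>1$, the systems with a positive almost periodic solution contain an open and dense subset of $\cN(\Lambda,\gamma)$.
\end{thm}

\begin{proof}
\emph{Step 1.} Any system in $\cN(\Lambda,\gamma)$ can be approximated by one with $\sup\gamma_i<\gamma$, by decreasing the $\beta_{ik}$ slightly. It can then be approximated by such a system which is $T$-periodic, with $2\pi/T\in\Lambda$. By \cite[Theorem 3.2]{F17}, a $T$-periodic system satisfying (h1), (h2) has a positive $T$-periodic solution $\bar x$.

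For $s>0$, replace $\beta_{ik}(t)$ by $\beta_{ik}(t)e^{(s-1)\bar x_i(t-\tau_{ik}(t))}$. The new system has the solution $s\bar x$, and it belongs to $\cN(\Lambda,\gamma)$ for $s$ near $1$. In the variables $w_i=v_i/\bar x_i$, its variational equation along $s\bar x$ is
\begin{equation}\label{var}
w_i'=\sum_{j\ne i}\hat a_{ij}(w_j-w_i)+\sum_k\hat b_{ik}\big[(1-s\bar x_i(t-\tau_{ik}))\,w_i(t-\tau_{ik})-w_i\big],
\end{equation}
where $\hat a_{ij}=a_{ij}\bar x_j/\bar x_i\ge0$, $\hat b_{ik}=\beta_{ik}h(\bar x_i(t-\tau_{ik}))/\bar x_i\ge0$ and $\sum_k\hat b_{ik}>0$. Let $V_s$ be its solution operator over a multiple of $T$ larger than all delays. It is compact and analytic in $s$.

\medskip
\emph{Step 2.} We show that $V_s$ has eigenvalues on the unit circle only for a discrete set of $s>0$.

Suppose that $s\max\bar x_i<1$ for all $i$. An eigenvalue of modulus at least $1$ would give a nonzero complex solution for which $\max_i|w_i|$ attains its supremum over $(-\infty,0]$. At that point \eqref{var} gives $(|w_i|^2)'<0$ for a maximal component, which is impossible. So $V_s$ has spectral radius less than $1$ for small $s$.

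Let $Z$ be the set of $s>0$ such that $\mu\mu'=1$ for two eigenvalues $\mu,\mu'$ of $V_s$, possibly equal. Since $V_s$ is real, $Z$ contains every $s$ with an eigenvalue on the unit circle. Near a given $s_0$ we have $\|V_s\|<R$ for some $R$. Choose $\eps<1/R$ such that $V_{s_0}$ has no eigenvalue of modulus $\eps$. For $s$ near $s_0$, the eigenvalues $\mu_i(s)$ of modulus greater than $\eps$ are those of a matrix analytic in $s$. So near $s_0$, $Z$ is the zero set of the analytic function $\prod_{i,j}(1-\mu_i(s)\mu_j(s))$. Hence the accumulation points of $Z$ form an open and closed subset of $(0,\infty)$. This subset omits small $s$, so it is empty.

\medskip
\emph{Step 3.} By Steps 1 and 2, the periodic systems with a hyperbolic positive periodic solution are dense. Fix one of them, and let $AP^1(\Lambda)$ be the space of functions which, together with their derivatives, lie in $AP(\Lambda)$. By hyperbolicity, the variational equation with a bounded continuous forcing has a unique bounded solution, which depends continuously on the forcing \cite[Chapter 9]{Hale}. By uniqueness, a forcing $ce^{i\omega t}$ produces $e^{i\omega t}$ times a $T$-periodic function. Thus the variational operator is an isomorphism from $AP^1(\Lambda)^n$ onto $AP(\Lambda)^n$.

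The difference of the two sides of \eqref{N} defines a map from $AP^1(\Lambda)^n$ to $AP(\Lambda)^n$. This map and its derivative in $x$ are jointly continuous in $x$, the coefficients and the delays, because $|v(t-\tau)-v(t-\tilde\tau)|\le\|v'\|_\infty|\tau-\tilde\tau|$. The implicit function theorem gives a positive almost periodic solution for all nearby systems.
\end{proof}

\section{Non-existence for the blowflies equation with quasi-periodic birth rate}

In this section we study \eqref{E} with a fixed $\tau>0$. Let $C=C([-\tau,0];\R)$, and let $W$ be its open subset of strictly positive functions. Real numbers are identified with constant functions.

For $c\ge1$ and $p\equiv e^c$, equation \eqref{E} has the equilibrium $c$ and generates a semiflow $S_c^t$ on $C$. We write $U_c(t)=DS_c^t(c)$. The characteristic function is
\[
\Delta_c(\lambda)=\lambda+1+(c-1)e^{-\lambda\tau}.
\]
We fix $1\le a<r$ such that:
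\begin{itemize}
\item[(h3)] all zeros of $\Delta_a$ have negative real parts, $(a-1)\tau e^{\tau+1}\ne1$, and for $p\equiv e^a$ every positive solution tends to $a$;
\item[(h4)] $\Delta_r$ has a zero with positive real part.
\end{itemize}
We also fix a bounded open interval $J\subset(1,\infty)$ that contains $[e^a,e^r]$.

The following facts are classical \cite[Chapters IV and XI]{DGLW}. If $(c-1)\tau e^{\tau+1}<1$, then $\Delta_c$ has exactly one rightmost zero $\lambda_c$, which is simple and negative. If $(c-1)\tau e^{\tau+1}>1$, the rightmost zeros are a simple pair $\lambda_c,\bar\lambda_c$ with $0<\operatorname{Im}\lambda_c<\pi/\tau$. Condition (h4) holds if and only if
\begin{equation}\label{hopf}
r>2\qquad\text{and}\qquad\tau\sqrt{(r-1)^2-1}>\arccos\frac{-1}{r-1},
\end{equation}
and then $\lambda_r$ is not real.

For $c=a,r$, let $E_c\subset C$ be the real eigenspace of the rightmost zeros and $\Pi_c$ the spectral projection onto it. Put $T_c=2\pi/\operatorname{Im}\lambda_c$, or $T_c=1$ if $\lambda_c$ is real, and $\varrho_c=e^{T_c\re\lambda_c}$. Then $\varrho_a<1<\varrho_r$, and $\varrho_c^{-j}U_c(jT_c)\to\Pi_c$ in norm. Write $\lambda_r=\lambda=\xi+i\omega$. We identify $z\in\C$ with the function $s\mapsto\re(ze^{\lambda s})$ in $E_r$, so that $U_r(t)$ acts on $E_r$ as multiplication by $e^{\lambda t}$.

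The characteristic equation gives $\xi/\omega=-\cot\omega\tau-1/\omega$, which is strictly increasing in $\omega$. Also, $\omega$ determines $\lambda$ and hence $r$. So $\ln\varrho_r=2\pi\xi/\omega$ is a continuous injective function of $r$. After a small change of $r$, which preserves (h4) and $e^r\in J$, we may assume that
\begin{equation}\label{irr}
\ln\varrho_r/\ln\varrho_a\ \text{ is irrational.}
\end{equation}

\begin{lem}\label{limits}
There are continuous maps $\psi:W\to E_a$ and $P:\C\to W$ such that, as $j\to\infty$,
\begin{align}
\varrho_a^{-j}\big(S_a^{jT_a}\phi_j-a\big)&\to\psi(\phi)&&\text{whenever }\phi_j\to\phi\text{ in }W,\label{psi}\\
S_r^{jT_r}\big(r+\varrho_r^{-j}w_j\big)&\to P(\Pi_rw)&&\text{whenever }w_j\to w\text{ in }C.\label{P}
\end{align}
They are real-analytic near $a$ and near $0$ respectively, with $\psi(a)=0$, $D\psi(a)=\Pi_a$, $P(0)=r$ and $DP(0)z=z$. Moreover,
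\begin{equation}\label{conj}
\psi\circ S_a^{T_a}=\varrho_a\psi,\qquad S_r^tP(z)=P(e^{\lambda t}z)\quad(t\ge0).
\end{equation}
\end{lem}

\begin{proof}
By the method of steps, $S_c^{T_c}$ extends holomorphically to complex data. Lemma \ref{KP} gives \eqref{psi} for $\phi$ near $a$, and \eqref{P} for small $w$. For general $\phi\in W$, first apply $S_a^{j_0T_a}$ with $j_0$ large, using (h3). For general $w$, apply the local result to $\varrho_r^{-j_0}w$ and then apply $S_r^{j_0T_r}$, which preserves $W$. The first identity in \eqref{conj} follows from \eqref{psi}. The second follows from \eqref{P} and $S_r^t(r+\varrho_r^{-j}w)=r+\varrho_r^{-j}(U_r(t)w+o(1))$.
\end{proof}

To move between the two equilibria we prescribe the solution and compute the birth rate. A continuous, piecewise $C^1$ function $\bar x:[-\tau,T]\to(0,\infty)$ solves \eqref{E} on $[0,T]$ with the coefficient
\[
p_{\bar x}(t)=\frac{\bar x'(t)+\bar x(t)}{h(\bar x(t-\tau))},
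\]
which may have either sign. The variational equation along $\bar x$ is
\begin{equation}\label{lin}
v'(t)=-v(t)+b(t)v(t-\tau),\qquad b(t)=p_{\bar x}(t)\,h'(\bar x(t-\tau)).
\end{equation}

\begin{defn}
Such a function $\bar x$ is a \emph{bridge} of length $T>\tau$ from $c_0$ to $c_1$ if $\bar x_0\equiv c_0$ and $\bar x_T\equiv c_1$. Its \emph{solution map} $S:C\to C$ is the time-$T$ map of \eqref{E} with $p=p_{\bar x}$, so that $S(c_0)=c_1$. The bridge is \emph{admissible} if $p_{\bar x}$ takes values in a compact subset of $J$.
\end{defn}

We need admissible bridges with certain non-degeneracy properties. We shall verify these on explicit bridges, which need not be admissible, and transfer them by analytic continuation.

\begin{lem}\label{tail}
Let $c>0$ and $c_1\in\{a,r\}$. The function $ce^{-s}$, $s\in[-\tau,0]$, has a positive, continuous, piecewise $C^1$ extension $\bar x$ to some interval $[-\tau,T]$, with $\bar x_T\equiv c_1$, such that the solution of \eqref{lin} with $v_0(s)=e^{-s}$ satisfies $\Pi_{c_1}v_T\ne0$.
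\end{lem}

\begin{proof}
Follow $ce^{-t}$ until it has been less than $1$ for a time $\tau$. During this stage $p_{\bar x}=0$. Then let $\bar x$ increase linearly to $1$ and stay there for a time $\tau$, up to an instant $t_1$. During this second stage $p_{\bar x}\ge0$ and $h'(\bar x(t-\tau))\ge0$. So $b\ge0$ on $[0,t_1]$, and $v(t_1)>0$.

Next let $\bar x$ go linearly from $1$ to $c_1$ on $[t_1,t_1+\eps]$, where $\eps<\tau$, and stay at $c_1$ until $T=t_1+3\tau$. Since $h'(1)=0$, we have $b=0$ on $[t_1,t_1+\tau]$. On $[t_1+\tau,t_1+\tau+\eps]$, $b$ is bounded independently of $\eps$, and afterwards $b=1-c_1$. Hence, as $\eps\to0$, $v_T/v(t_1)$ tends to the segment at time $3\tau$ of the fundamental solution of $v'=-v+(1-c_1)v(t-\tau)$. The Laplace transform of that solution is $1/\Delta_{c_1}$, which has a pole at $\lambda_{c_1}$. So the segment has nonzero projection on $E_{c_1}$, and it suffices to take $\eps$ small.
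\end{proof}

For a real $C^2$ function $f$ defined near $0$ in $\C=\R^2$, put
\[
\kappa(f)=D^2f(0)\big[i\nabla f(0),\,i\nabla f(0)\big].
\]
Thus $\kappa(f)\ne0$ means that the level set of $f$ through $0$ is a regular curve with nonzero curvature there. For a real $C^2$ function $G$ of one variable, $\kappa(G\circ f)=G'(f(0))^3\kappa(f)$.

\begin{lem}\label{fold}
There are admissible bridges from $a$ to $r$ and from $r$ to $a$, with solution maps $S_+$ and $S_-$, and there is $\zeta\in\C$, with the following properties. Define
\[
M=\Pi_rDS_+(a)|_{E_a}:E_a\to\C,\qquad\chi=M\psi\circ S_-\circ P:\C\to\C.
\]
Then $\chi(0)=0$, the real-linear map $D\chi(0)$ has distinct singular values, and $\kappa(\re(\zeta\chi))\ne0$.
\end{lem}

\begin{proof}
\emph{Step 1: continuation.} Let $\bar x^0$ be the bridge of length $T$, from $a$ to $r$ or from $r$ to $a$, that is affine on $[0,T-\tau]$. Its coefficient is $e^{\bar x^0(t)}+O(1/T)$, so it is admissible for large $T$. Let $\bar x^1$ be any bridge with the same ends and length. Then $\bar x^s=(1-s)\bar x^0+s\bar x^1$ is a bridge for $0\le s\le1$, and it is admissible for small $s$. By the method of steps, the solution map of $\bar x^s$ is real-analytic jointly in $s$ and the initial datum.

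The condition $M\ne0$ is therefore the non-vanishing of a real-analytic function of $s$. For fixed $M$ and $\zeta$, the same is true of the two conditions on $\chi$ taken together. Indeed, $\kappa$ is a polynomial in the derivatives of order at most two, and a $2\times2$ matrix $N$ has distinct singular values if and only if $(\operatorname{tr}N^{\mathsf T}N)^2\ne4(\det N)^2$. So if one of these conditions holds for $\bar x^1$, it holds for $\bar x^s$ for all small $s>0$.

Finally, a bridge can be lengthened by staying at its final value $c$ for a time $jT_c$. By \eqref{conj} this multiplies $M$, respectively $\chi$, by $\varrho_c^j$. It is thus enough to verify the conditions for bridges of any length, admissible or not.

\medskip
\emph{Step 2: the bridge from $a$ to $r$.} Take $\bar x(t)=ae^{-t}$ on $[0,\tau]$, and continue as in Lemma \ref{tail} with $c_1=r$. Choose $v_0\in E_a$ with $v_0(0)=1$. Since $p_{\bar x}=0$ on $[0,\tau]$, we have $v(t)=e^{-t}$ there. Lemma \ref{tail} gives $Mv_0\ne0$. By Step 1 there is an admissible bridge with $M\ne0$, which we fix from now on.

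\medskip
\emph{Step 3: a curved level set.} For $q\in C$, define
\[
\Xi_q(z)=P(z)(0)+\int_{-\tau}^0q(s)\,h\big(P(z)(s)\big)\,ds.
\]
We claim that $\kappa(\Xi_q)\ne0$ for some $q\in W$. Since $\kappa(\Xi_q)$ is a polynomial in $q$ and $W$ is open, it suffices to find such a $q$ in $C$.

Let $X(z)=P(z)(0)$ and $H=h\circ X$. By \eqref{conj}, $P(z)(s)=X(e^{\lambda s}z)$, and $t\mapsto X(e^{\lambda t}z)$ solves \eqref{E} with $p\equiv e^r$. Expand
\begin{align*}
X(z)&=r+\re z+\re(c_2z^2)+c_0|z|^2+O(|z|^3),\\
H(z)&=h(r)+h'(r)\re z+\re(d_2z^2)+d_0|z|^2+O(|z|^3).
\end{align*}
Comparing the coefficients of $|z|^2$ in $H=h\circ X$ and in the differential equation, we get
\[
d_0=h'(r)c_0+\tfrac14h''(r),\qquad(2\xi+1)c_0=e^{r-2\xi\tau}d_0.
\]
If $d_0=0$, then $c_0=0$ and $h''(r)=0$, which is false because $r>2$. So $d_0\ne0$.

The exponents $\lambda,\bar\lambda,2\lambda,2\bar\lambda,2\xi$ are distinct. Hence, for any $k\in\R$, there is a real $q\in C$ with
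\[
\int_{-\tau}^0q(s)e^{\lambda s}ds=\int_{-\tau}^0q(s)e^{2\lambda s}ds=0,\qquad\int_{-\tau}^0q(s)e^{2\xi s}ds=k.
\]
For this $q$,
\[
\Xi_q(z)=\Xi_q(0)+\re z+\re(c_2z^2)+(c_0+kd_0)|z|^2+O(|z|^3).
\]
So $\kappa(\Xi_q)=2(c_0+kd_0-\re c_2)$, which is nonzero for a suitable $k$.

\medskip
\emph{Step 4: the bridge from $r$ to $a$.} Take $q\in W$ as in Step 3. On $[0,2\tau]$, let $\bar x$ be the solution of \eqref{E} with initial datum $r$ and with
\[
p(t)=e^{-t}q(t-\tau)\ \text{ on }[0,\tau],\qquad p(t)=0\ \text{ on }(\tau,2\tau].
\]
With this coefficient, the solution with initial datum $P(z)$ satisfies
\[
x_{2\tau}(s)=e^{-2\tau}\,\Xi_q(z)\,e^{-s},\qquad-\tau\le s\le0.
\]
Continue $\bar x$ as in Lemma \ref{tail} with $c_1=a$, and then let it stay at $a$ for a further time $t$. For the resulting bridge and $z$ near $0$ we have $\chi(z)=\Psi(\Xi_q(z))$, where $\Psi$ is a smooth complex function of one real variable. Its derivative at $\Xi_q(0)$ is $MU_a(t)v$, for a vector $v\in E_a\setminus\{0\}$ independent of $t$. The vectors $U_a(t)v$, $t\ge0$, span $E_a$, so we can choose $t$ with $MU_a(t)v\ne0$. Let $\zeta$ be the complex conjugate of this number. Then $D\chi(0)$ has rank one, so its singular values are distinct, and $\kappa(\re(\zeta\chi))=|\zeta|^6\kappa(\Xi_q)\ne0$. Step 1 completes the proof.
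\end{proof}

We fix $S_\pm,M,\chi,\zeta$ as in Lemma \ref{fold}, and put $\Theta=M\psi:W\to\C$. We now let the birth rate depend on an angle.

\begin{defn}
A \emph{control} is a function $p:[0,T]\times\T\to J$ obtained by concatenating, in the first variable, finitely many continuous functions defined on closed time intervals. It defines a continuous map $S_p:\T\times W\to W$, where $S_p(\theta,\cdot)$ is the time-$T$ map of \eqref{E} with coefficient $p(\cdot,\theta)$. We denote by $\cA$ the closure of the set of all maps $S_p$ in $C(\T\times W,W)$, for the topology of uniform convergence on compact sets.
\end{defn}

These maps are composed at fixed $\theta$, that is, $(F\circ G)(\theta,\phi)=F(\theta,G(\theta,\phi))$. Controls can be concatenated, and composition is continuous in each factor separately. Hence $\cA$ is closed under composition. Note that $S_-\in\cA$.

\begin{lem}\label{gate}
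For all $z\in\C$ and $B\in C(\T,\C)$, the map $(\theta,\phi)\mapsto P\big(z\Theta(\phi)+B(\theta)\big)$ belongs to $\cA$.
\end{lem}

\begin{proof}
As $\cA$ is closed, we may assume $z\ne0$. Choose $t_0\ge0$ and $c>0$ with $z=ce^{\lambda t_0}$. By \eqref{irr} and Kronecker's theorem there are integers $i_l,j_l\to\infty$ with $\varrho_a^{i_l}\varrho_r^{j_l}\to c$. Put $\eps_l=\varrho_a^{i_l}$.

Let $\bar x$ be the bridge that defines $S_+$, and let $T$ be its length. Take a smooth function $\sigma$ equal to $0$ on $[-\tau,0]$ and to $1$ on $[T-\tau,T]$, and set
\[
\bar x^{l,\theta}(t)=\bar x(t)+\eps_l\,\sigma(t)\re\big(z^{-1}B(\theta)e^{\lambda(t-T)}\big).
\]
Consider the concatenation $p_l$ of three pieces: the constant $e^a$ for a time $i_lT_a$, the coefficient $p_{\bar x^{l,\theta}}$ for a time $T$, and the constant $e^r$ for a time $t_0+j_lT_r$. For large $l$ it is a control.

Let $(\theta_l,\phi_l)\to(\theta,\phi)$ in $\T\times W$, and follow the solution with datum $\phi_l$ and coefficient $p_l(\cdot,\theta_l)$. By \eqref{psi}, its state after the first piece is $a+\eps_l(\psi(\phi)+o(1))$. The second piece maps $a$ exactly to $r+\eps_lz^{-1}B(\theta_l)$, and its coefficient converges uniformly to $p_{\bar x}$. So the state after the second piece is
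\[
r+\eps_l\big(w+o(1)\big),\qquad w=z^{-1}B(\theta)+DS_+(a)\psi(\phi).
\]
After a further time $t_0$ the state is $r+\varrho_r^{-j_l}\big(cU_r(t_0)w+o(1)\big)$. By \eqref{P}, the final state tends to
\[
P\big(ce^{\lambda t_0}\Pi_rw\big)=P\big(z\Theta(\phi)+B(\theta)\big).
\]
Since the convergent sequence $(\theta_l,\phi_l)$ was arbitrary, the convergence of $S_{p_l}$ is uniform on compact sets.
\end{proof}

The next result says that \eqref{E} can imitate the map \eqref{Phi}.

\begin{prop}\label{imitate}
There is a continuous function $Y:W\to\R$ such that, for each compact set $K\subset W$, some control $p$ satisfies
\[
\big|Y(S_p(\theta,\phi))-\Phi(\theta,Y(\phi))\big|\le1/5\qquad\text{for all }(\theta,\phi)\in\T\times K.
\]
\end{prop}

\begin{proof}
Let $\cG$ be the set of continuous functions $g:\T\times W\to\C$ such that $P(zg+B)\in\cA$ for all $z\in\C$ and $B\in C(\T,\C)$. It is closed under uniform convergence on compact sets and under the operations $g\mapsto zg+B$. By Lemma \ref{gate}, $\Theta\circ F\in\cG$ for every $F\in\cA$. Taking $F=S_-\circ P(g)$, we see that $\chi(g)\in\cG$ whenever $g\in\cG$. Put $f=\re(\zeta\chi)$.

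\medskip
\emph{Step 1: if $g\in\cG$, then $\re g\in\cG$.} Let $N=D\chi(0)$. Then $Ng=\lim_{\eps\to0}\eps^{-1}\chi(\eps g)\in\cG$. By Lemma \ref{fold}, $N=R_1\Sigma R_2$, where $R_1,R_2$ are rotations and $\Sigma=\operatorname{diag}(\sigma_1,\sigma_2)$ with $\sigma_1>|\sigma_2|$. Rotations preserve $\cG$, hence so does $\Sigma$. Therefore $\re g=\lim_j\sigma_1^{-j}\Sigma^jg\in\cG$.

\medskip
\emph{Step 2: if $g\in\cG$ is real, then $g^2\in\cG$.} Let $z_0=i\nabla f(0)$. For real $u$ we have $f(uz_0)=\frac12\kappa(f)u^2+O(u^3)$, and $\kappa(f)\ne0$. By Step 1, $f(\eps z_0g)\in\cG$. Hence
\[
g^2=\lim_{\eps\to0}\frac{2f(\eps z_0g)}{\kappa(f)\,\eps^2}\in\cG.
\]

\medskip
\emph{Step 3: if $g\in\cG$ is real, then $\cos g\in\cG$.} By Step 2, $\cG$ contains $1-g^2/2^{2j+1}$ and its image under the $j$th iterate of $u\mapsto2u^2-1$. Where $|g|\le2^{j+1}$, this image equals $\cos\big(2^{j+1}\arcsin(2^{-j-1}g)\big)$. It converges to $\cos g$ uniformly on compact sets.

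\medskip
\emph{Step 4.} Since $\nabla f(0)\ne0$, there is $z_1\in\C$ with $Df(0)z_1=1$. Fix $\eps>0$ so small that
\[
|\eps^{-1}f(\eps z_1u)-u|\le1/8\qquad\text{for }-1\le u\le1.
\]
Define $Y=\eps^{-1}\re(\zeta\,\Theta\circ S_-)$. This function does not depend on $\theta$, belongs to $\cG$ by Step 1, and satisfies $Y\circ P=\eps^{-1}f$. By Step 3, $\Phi(\theta,Y(\phi))$ belongs to $\cG$. Thus
\[
F(\theta,\phi)=P\big(\eps z_1\Phi(\theta,Y(\phi))\big)
\]
belongs to $\cA$. As $|\Phi|\le1$, we have $|Y(F(\theta,\phi))-\Phi(\theta,Y(\phi))|\le1/8$ on all of $\T\times W$. It remains to approximate $F$ on $\T\times K$ by a map $S_p$.
\end{proof}

We can now prove the main theorem. It applies to approximate solutions, which is what makes its conclusion robust.

\begin{thm}\label{main}
Assume (h3) and (h4), let $J\subset(1,\infty)$ be a bounded open interval containing $[e^a,e^r]$, and let $\Lambda$ have rank at least two. Let $0<x_-<x_+$. Then there are $\eps,\eta>0$ and a trigonometric polynomial $p\in AP(\Lambda)$, with two basic frequencies and values in a compact subset of $J$, with the following property. If a $C^1$ function $x$ satisfies
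\begin{equation}\label{approx}
x_-\le x(t)\le x_+,\qquad\big|x'(t)+x(t)-p(t)h(x(t-\tau))\big|\le\eps
\end{equation}
for all large $t$, then
\[
\limsup_{t\to\infty}|x(t)-u(t)|\ge\eta\qquad\text{for every almost periodic function }u.
\]
\end{thm}

\begin{proof}
It suffices to find a quasi-periodic $p$ with two basic frequencies in $\Lambda$, since uniform approximation by a trigonometric polynomial only requires halving $\eps$. We take $\eps\le1$.

\medskip
\emph{Step 1: the birth rate.} Let $K\subset W$ be the compact set of functions with values in $[x_-,x_+]$ and Lipschitz constant at most $x_++\sup J+1$. If \eqref{approx} holds with $p$ taking values in $J$, then $x_t\in K$ for large $t$. Let $Y$ and the control $p_0:[0,T_0]\times\T\to J$ be given by Proposition \ref{imitate} for this $K$.

Since $\Lambda$ is dense, there is $T\in(T_0,T_0+\eps]$ with $2\pi/T\in\Lambda$. Since its rank is at least two, there is an irrational $\vartheta$ with $2\pi\vartheta/T\in\Lambda$. Choose a continuous function $\hat p:[0,T]\times\T\to J$ with
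\[
\hat p(0,\theta)=\hat p(T,\theta)=e^a,\qquad\int_0^{T_0}|\hat p(t,\theta)-p_0(t,\theta)|\,dt\le\eps\qquad(\theta\in\T).
\]
Define
\[
p(lT+t)=\hat p(t,l\vartheta),\qquad l\in\Z,\ 0\le t\le T.
\]
The formula $Q(s,\theta)=\hat p(sT,\theta-s\vartheta)$, $0\le s\le1$, defines a continuous function on $\T^2$, and $p(t)=Q(t/T,\vartheta t/T)$. So $p$ is quasi-periodic with basic frequencies $2\pi/T$ and $2\pi\vartheta/T$.

\medskip
\emph{Step 2: sampling.} Let $x$ satisfy \eqref{approx}, and put $y_l=Y(x_{lT})$. On $[0,\infty)$ we have $|h|\le1$ and $|h'|\le1$. Gronwall's inequality on $[lT,lT+T_0]$, together with the bound on $x'$ over the remaining time $T-T_0$, gives
\[
\|x_{(l+1)T}-S_{p_0}(l\vartheta,x_{lT})\|\le c\,\eps\qquad\text{for large }l,
\]
where $c$ depends only on $T_0$, $J$ and $K$. The function $Y$ is uniformly continuous on the compact set $K\cup S_{p_0}(\T\times K)$. Hence we can fix $\eps$, independently of $x$, so small that Proposition \ref{imitate} yields
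\[
|y_{l+1}-\Phi(l\vartheta,y_l)|\le1/4\qquad\text{for large }l.
\]

\medskip
\emph{Step 3.} Choose $\eta>0$ such that $|Y(\phi)-Y(\tilde\phi)|\le10^{-5}$ whenever $\phi,\tilde\phi\in K$ and $\|\phi-\tilde\phi\|\le3\eta$. Suppose that $\limsup_{t\to\infty}|x(t)-u(t)|<\eta$ for an almost periodic $u$. The translates $u(\cdot+lT)$ form a relatively compact set for the uniform norm, and $\T$ is compact. So there is an integer $q\ge1$ with
\[
\|u(\cdot+qT)-u\|_\infty\le\eta,\qquad\operatorname{dist}(q\vartheta,\Z)\le10^{-4}.
\]
For large $l$ we then have $\|x_{(l+q)T}-x_{lT}\|\le3\eta$, and so $|y_{l+q}-y_l|\le10^{-5}$. This contradicts Lemma \ref{osc}.
\end{proof}

\section{Sharp criteria for almost periodic Nicholson systems}

The results above combine as follows.

\begin{thm}\label{sharp}
Let $n,m\ge1$, $\gamma>1$, and let $\Lambda\ne\{0\}$ be a subgroup of $\R$. All systems in $\cN(\Lambda,\gamma)$ are permanent, and:

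(i) if $\gamma\le e^2$, each of them has a unique positive almost periodic solution, which attracts all positive solutions;

(ii) if $\Lambda$ has rank one, those with a positive almost periodic solution contain an open and dense set;

(iii) if $\gamma>e^2$ and $\Lambda$ has rank at least two, there are $\eta>0$ and a nonempty open set $\mathcal O\subset\cN(\Lambda,\gamma)$ such that every positive solution $x$ of every system in $\mathcal O$ satisfies
\[
\limsup_{t\to\infty}|x_i(t)-u(t)|\ge\eta
\]
for all $i$ and all almost periodic functions $u$. In particular, no system in $\mathcal O$ has a positive almost periodic solution.
\end{thm}

\begin{proof}
Permanence is contained in Lemma \ref{bounds}, and (i), (ii) are Theorems \ref{e2} and \ref{rank1}.

For (iii), take $a=1$, $J=(2,\gamma)$ and $r\in(2,\ln\gamma)$, and choose $\tau$ so large that \eqref{hopf} holds. Then (h4) holds. Hypothesis (h3) holds by Theorem \ref{e2}, since $\Delta_1(\lambda)=\lambda+1$. Choose $x_->0$ and $x_+$ so that $(x_-,x_+)$ contains the two bounds of Lemma \ref{bounds} for $\alpha=2$. Let $p,\eps,\eta$ be given by Theorem \ref{main}. The system with
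\[
d_i=1,\qquad a_{ij}=0,\qquad\beta_{ik}=p/m,\qquad\tau_{ik}=\tau
\]
belongs to $\cN(\Lambda,\gamma)$. Every system in a small neighbourhood $\mathcal O$ of it has $\gamma_i(t)\ge2$. By Lemma \ref{bounds}, the components of its positive solutions eventually lie in $[x_-,x_+]$, and their derivatives are then bounded by a constant that is uniform on $\mathcal O$. After shrinking $\mathcal O$, each component satisfies \eqref{approx} for large $t$, and Theorem \ref{main} applies.
\end{proof}

Thus, when two independent frequencies are allowed, all systems in $\cN(\Lambda,\gamma)$ have a positive almost periodic solution if and only if $\gamma\le e^2$. For $\gamma>e^2$, the systems that have one are dense if and only if $\Lambda$ has rank one. For the classical equation we can say more.

\begin{cor}\label{classical}
Let $\Lambda$ have rank at least two.

(i) For every $\tau>0$ there is a nonempty open set of functions $p\in AP(\Lambda)$ with $\inf p>1$ for which \eqref{E} is permanent and has no asymptotically almost periodic positive solution. This set contains trigonometric polynomials with two basic frequencies.

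(ii) Given $\eps_0>0$, for all sufficiently large $\tau$ this set can be chosen inside $\{p:\|p-e^2\|_\infty<\eps_0\}$.
\end{cor}

\begin{proof}
For (i), take $a=1$ and $r$ so large that \eqref{hopf} holds. For (ii), assume $\eps_0<1$, let $J=(e^2-\eps_0,e^2+\eps_0)$, and take $a<2<r$ with $e^a,e^r\in J$. For large $\tau$, both \eqref{hopf} and $(a-1)\tau e^{\tau+1}>1$ hold. The rest of (h3) follows from $|a-1|<1$ and Theorem \ref{e2}. In both cases, choose $x_\pm$ from Lemma \ref{bounds} with $\alpha=\inf J>1$ and $\gamma=\sup J$, and apply Theorem \ref{main}. Positive solutions for all nearby birth rates satisfy \eqref{approx} for large $t$.
\end{proof}

\begin{rmk}{\rm
Since \eqref{approx} places no restriction on the form of the error, the conclusion also survives other small perturbations, provided that the solutions considered eventually stay in $[x_-,x_+]$. This covers nonlinearities $xe^{-c_{ik}(t)x}$ with $c_{ik}$ near $1$, as in \cite{FOS}, and delays distributed near $\tau$. The perturbations need not be almost periodic.}
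\end{rmk}

\begin{rmk}{\rm
The only global information used about the autonomous equation is (h3). For any delay at which local stability of the equilibrium implies its global stability, as conjectured by Smith \cite{Smith}, Theorem \ref{main} applies with $J$ an arbitrarily small neighbourhood of the first Hopf value of $p$.}
\end{rmk}

\begin{rmk}{\rm
Two questions remain open. Theorem \ref{rank1} does not exclude an exceptional limit periodic Nicholson system without positive almost periodic solutions. Also, Lemma \ref{osc} uses almost periods that are uniform in time, so it does not exclude almost automorphic solutions. We do not know whether every system satisfying (h1) and (h2) has a positive almost automorphic solution.}
\end{rmk}

\end{document}
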